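\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Varopoulos' theorem in operator algebras]{Varopoulos' theorem in operator algebras: the sharp inequality and the range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

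\begin{document}

\begin{abstract}
A theorem of Varopoulos asserts that an interpolation set of peak points for a uniform algebra is a peak set. Blecher and Clou\^atre obtained a version of it for subalgebras of a $\rC^*$-algebra $B$, in the form of an inequality with constant $\kappa^3$ for central projections that interpolate completely with constant $\kappa$. We lower this constant to $\kappa^2$, which is optimal for every $\kappa\geq 1$. When $B$ is separable, we need neither centrality nor complete interpolation. For general $B$ we show that no constant works once these hypotheses are dropped. Finally, we prove that Varopoulos' theorem holds for all unital subalgebras of a separable $B$, with no auxiliary hypothesis, if and only if every primitive quotient of $B$ has countable spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B$ is a unital $\rC^*$-algebra and $A\subset B$ is a norm-closed subalgebra containing the unit. In Akemann's non-commutative topology \cite{Ake}, the role of closed sets is played by the \emph{closed} projections of $B^{**}$, which are the decreasing weak-$*$ limits of positive contractions from $B$. Their complements are called \emph{open}. Points correspond to minimal projections, and the \emph{atomic part} of a projection is the supremum of the minimal projections below it.

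A projection $q\in B^{**}$ is \emph{$A$-null} if $|\phi|(q)=0$ for all $\phi\in A^\perp$, and it is an \emph{$A$-interpolation projection} if $qA=qB$. A closed projection is $A$-null exactly when it is an $A$-interpolation projection lying in $A^{\perp\perp}$. For separable $B$, the closed projections in $A^{\perp\perp}$ are the peak projections for $A$. See \cite{BC,BN,CT,Hay} for this background.

Varopoulos \cite{Var} proved that, for commutative $B$, nullity of a closed interpolation set can be tested one point at a time. Davidson and Hartz \cite[Theorem 10.3]{DH} established an analogue for algebras of multipliers on the ball. Let us say that $B$ has the \emph{Varopoulos property} if, for every $A$, each closed $A$-interpolation projection whose atomic part lies in $A^{\perp\perp}$ is $A$-null.

The best general result in this direction that we know of is due to Blecher and Clou\^atre. To state it, call $q$ an \emph{$(A,\kappa)$-interpolation projection} if for each $b\in B$ there is $a\in A$ with $qa=qb$ and $\|a\|\leq\kappa\|b\|$. By the open mapping theorem, every $A$-interpolation projection has this property for some $\kappa$. We add the word \emph{complete} if the same holds for matrices of all sizes. A projection $u$ is \emph{$A$-invariant} if $(1-u)Au=\{0\}$. Suppose that $q$ is closed, that it is a complete $(A,\kappa)$-interpolation projection on both the left and the right, that it commutes with $A$, and that its atomic part lies in $A^{\perp\perp}$. Then \cite[Theorem A]{BC} says that
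\begin{equation}\label{Eq:main}
|\phi|(q)\leq C\sqrt{|\phi|(1)\,|\phi|(u-q)},\qquad \phi\in A^\perp,
\end{equation}
with $C=\kappa^3$, for every open $A$-invariant projection $u\geq q$. These hypotheses force $q$ to be central, since they give $qB=qA=qAq$.

Our first result, proved in Section \ref{S:ineq}, improves the constant and weakens the hypotheses.

\begin{theoremx}\label{T:A}
Let $q\in B^{**}$ be a closed $(A,\kappa)$-interpolation projection whose atomic part lies in $A^{\perp\perp}$. Let $u$ be an open $A$-invariant projection dominating $q$, or the infimum of any family of such projections. Then \eqref{Eq:main} holds with $C=\kappa^2$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $B$ is separable;
\item $q$ is $A$-invariant and is a complete $(A,\kappa)$-interpolation projection.
\end{enumerate}
If $q$ is only assumed to be $A$-invariant, then \eqref{Eq:main} holds with $C=\kappa^4$.
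\end{theoremx}

Case (ii) contains the theorem of Blecher and Clou\^atre. Case (i) imposes no relation between $q$ and $A$ beyond those that appear in Varopoulos' theorem. In Section \ref{S:sharp} we show that neither the constant nor the separability assumption in (i) can be improved upon.

\begin{theoremx}\label{T:B}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item For every $\kappa\geq1$, the constant $\kappa^2$ in Theorem \ref{T:A} is optimal, even when $B$ is separable and all the hypotheses of \cite[Theorem A]{BC} are satisfied.
\item For every $C>0$ there are algebras $A\subset B$, a closed $(A,4)$-interpolation projection $q$ with atomic part in $A^{\perp\perp}$, and an open $A$-invariant projection $u\geq q$, for which \eqref{Eq:main} fails.
\end{enumerate}
\end{theoremx}

Inequality \eqref{Eq:main} shows that $q$ is null only when enough open invariant projections are available, so it does not decide which algebras have the Varopoulos property. In Section \ref{S:char} we settle this question in the separable case. Recall that a \emph{primitive quotient} of $B$ is its image under an irreducible representation, and that the \emph{spectrum} of a $\rC^*$-algebra is the set of unitary equivalence classes of its irreducible representations.

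\begin{theoremx}\label{T:C}
For a separable unital $\rC^*$-algebra $B$, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $B$ has the Varopoulos property.
\item Every primitive quotient of $B$ has countable spectrum.
\end{enumerate}
\end{theoremx}

Thus, among separable unital algebras, the property holds for all those whose irreducible representations are finite-dimensional, and for $\rC(X)\otimes(\fK+\bC1)$, where $\fK$ denotes the compact operators. It fails for the Toeplitz algebra and for every infinite-dimensional simple algebra. We do not know whether $\kappa^4$ can be lowered in the last assertion of Theorem \ref{T:A}, nor what form Theorem \ref{T:C} should take without separability.

Several of our ideas come from earlier work. Gluing peak functions with the help of averaged interpolants is the classical method (see \cite[Theorem 10.2.2]{Rud}), and the sums $\sum_j\alpha_ja_j\beta_j$ are taken from \cite{BC}. We gain by choosing the coefficients in the bidual, after an orthogonal decomposition of $q$. The obstruction in Example \ref{E:basic} is the one used against Arveson's hyperrigidity conjecture by Bilich and Dor-On \cite{BDO} and isolated by Clou\^atre \cite{Clo}. Lemma \ref{L:tower} iterates an idea of Bishop and de Leeuw \cite{BdL}, and compressions such as those in Lemma \ref{L:transfer} were studied by Kirchberg \cite{Kir}. For central $q$, the recently announced solution of Kadison's similarity problem \cite{OAI} would give complete interpolation with some constant, as in \cite[Proposition 4.8]{BC}. We make no use of it.

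Finally, some notation. We write $M=B^{**}$ and $N=A^{\perp\perp}$, so that $N$ is a weak-$*$ closed subalgebra of $M$. Functionals and representations of $B$ are extended normally to $M$ without change of notation. For a projection $e\in M$, let $F(e)$ be the set of states of $B$ taking the value $1$ at $e$. The support projection of a pure state $\omega$ is denoted by $p_\omega$.

\section{Interpolation projections}\label{S:prelim}

We first recall some standard facts \cite{Ake}, \cite[Section 3.11]{Ped}. A projection $q$ is closed if and only if $F(q)$ is weak-$*$ closed. In that case, the right ideal $J_q=\{b\in B:qb=0\}$ is weak-$*$ dense in $(1-q)M$, and if $B$ is separable then $q=\chi_{\{0\}}(g)$ for some positive $g\in B$. Infima of closed projections are closed. The minimal projections are the $p_\omega$, and they are closed.

Our convention for the modulus is that of \cite{BC}: there is a partial isometry $v\in M$ with $\phi=|\phi|(\cdot\, v)$ and $|\phi|=\phi(\cdot\, v^*)$. By the Schwarz inequality,
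\begin{equation}\label{Eq:CS}
|\phi|(p)\leq\|\phi(p\,\cdot)\|\leq\sqrt{|\phi|(1)\,|\phi|(p)}
\end{equation}
for every projection $p\in M$. In particular, $p$ is $A$-null if and only if $pM\subset N$.

\begin{lemma}\label{L:bidual}
Let $q\in M$ be a closed projection.
\begin{enumerate}[{\rm (i)}]
\item If $q$ is an $(A,\kappa)$-interpolation projection, then for each $x\in qM$ there is $y\in N$ with $qy=x$ and $\|y\|\leq\kappa\|x\|$. In the complete case, the same holds for matrices.
\item Conversely, if each $x\in qM$ has such a lift, then $q$ is an $(A,\kappa')$-interpolation projection for all $\kappa'>\kappa$.
\end{enumerate}
In particular, $qA=qB$ if and only if $qN=qM$.
\end{lemma}
\begin{proof}
For (i), approximate $x$ weak-$*$ by elements of $B$ of norm at most $\|x\|$, interpolate these, and take a cluster point. For (ii), the second adjoint of the natural map $T:A\to B/J_q$ is the map $y\mapsto qy$ from $N$ to $M/(1-q)M\cong qM$. The assumption thus gives $\|\psi\|\leq\kappa\|T^*\psi\|$ for all $\psi \in (B/J_q)^*$. Hence the image under $T$ of the open ball of radius $\kappa$ contains the open unit ball.
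\end{proof}

Certain rows and columns can be lifted with no matrix hypothesis at all.

\begin{lemma}\label{L:signs}
Let $q$ be a closed $(A,\kappa)$-interpolation projection. Let $e_1,\ldots,e_n$ be pairwise orthogonal subprojections of $q$, and let $x\in M$ be a contraction. Then there are $\beta_1,\ldots,\beta_n\in N$ with $q\beta_j=e_jx$, such that the row and the column with entries $\beta_j$ both have norm at most $\kappa$.
\end{lemma}
\begin{proof}
For $s\in\{-1,1\}^n$, choose $y_s\in N$ with $qy_s=\sum_js_je_jx$ and $\|y_s\|\leq\kappa$. Put $\beta_j=2^{-n}\sum_ss_jy_s$, so that $q\beta_j=e_jx$. Bessel's inequality gives $\sum_j\beta_j^*\beta_j\leq2^{-n}\sum_sy_s^*y_s\leq\kappa^2$, and likewise $\sum_j\beta_j\beta_j^*\leq\kappa^2$.
\end{proof}

The hypothesis on the atomic part will be used only through the next lemma.

\begin{lemma}\label{L:peak}
Let $q$ be a closed $A$-interpolation projection with atomic part in $N$, and let $\omega\in F(q)$ be pure. Then $p_\omega\in N$. Moreover, given $\eps>0$ and closed projections $r_1,\ldots,r_m$ orthogonal to $q$, there is a contraction $a\in A$ such that $\omega((1-a)(1-a)^*)<\eps^2$ and $\|r_ia\|<\eps$ for all $i$.
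\end{lemma}
\begin{proof}
Let $q_0$ be the atomic part of $q$. Since $qM=qN$, we have $p_\omega\in q_0M=q_0N\subset N$. Choose a net of contractions $a_\lambda\in A$ converging weak-$*$ to $p_\omega$. Then $\omega(a_\lambda)\to1$. Also, $a_\lambda+J_{r_i}\to0$ weakly in $B/J_{r_i}$, because $J_{r_i}^\perp$ annihilates $(1-r_i)M$. By Mazur's theorem, some convex combination $a$ of the $a_\lambda$ satisfies $2-2\re\omega(a)<\eps^2$ and $\|r_ia\|\leq\|a+J_{r_i}\|<\eps$ for all $i$.
\end{proof}

\section{The non-commutative Varopoulos inequality}\label{S:ineq}

The main step is to cut $q$ into orthogonal pieces, on each of which a single peak function is close to $1$.

\begin{lemma}\label{L:cut}
Let $q,\eps,r_1,\ldots,r_m$ be as in Lemma \ref{L:peak}. Assume that $B$ is separable or that $q$ is $A$-invariant. Then there are partial isometries $v_j\in qMq$ and contractions $a_j\in A$ such that the projections $v_jv_j^*$ are pairwise orthogonal with sum $q$, and
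\[
\|v_j(1-a_j)\|\leq\eps,\qquad\|r_ia_j\|\leq\eps\qquad\text{for all }i,j.
\]
If $B$ is separable, the $v_j$ may be taken to be projections.
\end{lemma}
\begin{proof}
By Zorn's lemma, it suffices to fix a non-zero projection $e\leq q$ and to find one such pair $(v,a)$ with $0\neq vv^*\leq e$.

Suppose that $f\leq q$ is a projection such that the weak-$*$ closure of $F(f)$ contains a pure state $\omega$. Since $q$ is closed, $\omega\in F(q)$. Choose $a$ as in Lemma \ref{L:peak}, and put $k=(1-a)(1-a)^*$. Some $\psi\in F(f)$ satisfies $\psi(k)<\eps^2$. Hence the spectral projection $f'$ of $fkf$ in $fMf$ corresponding to $[0,\eps^2]$ is non-zero, and $\|f'(1-a)\|\leq\eps$.

If $B$ is separable, we claim that this applies to $f=e$, so that $v=f'$ will do. Fix $\psi\in F(e)$. By Choquet's theorem, $\psi$ is the barycentre of a probability measure $\mu$ carried by the pure states. Let $\omega$ be a pure state in the support of $\mu$, and let $U$ be a closed convex neighbourhood of $\omega$. The barycentre of $\mu(U)^{-1}\mu|_U$ lies in $U$. It is dominated by a multiple of $\psi$, so it also lies in $F(e)$. This proves the claim.

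If $q$ is $A$-invariant, then $qBq=qAq=Aq$ is a $*$-algebra. Let $D$ be its norm closure. A state $\psi$ of $D$ gives a state $b\mapsto \psi(qbq)$ of $B$ that annihilates $J_q$, and this identifies the state space of $D$ with the face $F(q)$. Let $f$ be the central support of $e$ in $qMq$. Then $fD$ is a quotient of $D$, and the normal states of $fMf$ are weak-$*$ dense in its state space. Thus any pure state of $fD$ gives a pure state of $B$ in the closure of $F(f)$, and we obtain $f'\leq f$ as above. Since $eMf'\neq\{0\}$, there is a non-zero partial isometry $v$ with $vv^*\leq e$ and $v^*v\leq f'$. It satisfies $\|v(1-a)\|\leq\eps$.
\end{proof}

We can now prove Theorem \ref{T:A}, in a slightly stronger form.

\begin{theorem}\label{T:ineq}
Let $q$, $u$ and $C$ be as in any of the three cases of Theorem \ref{T:A}. For every $x\in qM$, there is $y\in N$ with $qy=x$, $uy=y$ and $\|y\|\leq C\|x\|$. Consequently, for $\phi\in A^\perp$ we have
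\[
|\phi|(q)\leq\|\phi(q\,\cdot)\|\leq C\|\phi((u-q)\,\cdot)\|\leq C\sqrt{|\phi|(1)\,|\phi|(u-q)}.
\]
\end{theorem}
\begin{proof}
We may assume that $\|x\|\leq1$. Fix $\eps>0$ and finitely many members $1-r_1,\ldots,1-r_m$ of the family whose infimum is $u$. By invariance, $r_i\alpha=r_i\alpha r_i$ for all $\alpha\in N$. Let $v_j,a_j$ be given by Lemma \ref{L:cut}, put $e_j=v_jv_j^*$, and fix a finite set $G$ of indices.

We claim that there are $\alpha_j,\beta_j\in N$ for $j\in G$, with
\[
q\alpha_j=v_j,\qquad q\beta_j=v_j^*x,
\]
such that the row $[\alpha_j]$ and the column $[\beta_j]$ have norm at most $\sqrt C$. If $B$ is separable, then $v_j=e_j$ and the claim is Lemma \ref{L:signs}. In the complete case it follows from Lemma \ref{L:bidual}, since the row $[v_j]$ and the column $[v_j^*x]$ are contractions. In the remaining case, Lemma \ref{L:signs} gives a row $[\alpha_j']$ and a column $[\beta_j']$ of norm at most $\kappa$ with $q\alpha_j'=e_j$ and $q\beta_j'=e_jx$. Choose $\gamma_j,\delta_j\in N$ of norm at most $\kappa$ with $q\gamma_j=v_j$ and $q\delta_j=v_j^*$. Then $\alpha_j=\alpha_j'\gamma_j$ and $\beta_j=\delta_j\beta_j'$ are as required.

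Put $y_G=\sum_{j\in G}\alpha_ja_j\beta_j\in N$, so that $\|y_G\|\leq C$. Since $r_iy_G=\sum_jr_i\alpha_j(r_ia_j)\beta_j$, we have $\|r_iy_G\|\leq C\eps$. Moreover,
\[
qy_G=\sum_{j\in G}v_ja_j\beta_j=\sum_{j\in G}e_jx-\sum_{j\in G}v_j(1-a_j)\beta_j.
\]
The entries of the row $[v_j(1-a_j)]$ have orthogonal ranges, so this row has norm at most $\eps$. Hence the last sum has norm at most $\eps\sqrt C$. A weak-$*$ cluster point $y'$ of the net $(y_G)$ therefore satisfies
\[
\|y'\|\leq C,\qquad\|qy'-x\|\leq\eps\sqrt C,\qquad\|r_iy'\|\leq C\eps.
\]
A second cluster point, taken as $\eps\to0$ and as the finite subfamily grows, is the required element $y$.

For $\phi\in A^\perp$ we now have $0=\phi(y)=\phi(x)+\phi((u-q)y)$. Together with \eqref{Eq:CS}, this gives the inequalities.
\end{proof}

Taking $u=q$, we obtain a criterion for nullity that is valid in every $B$.

\begin{corollary}\label{C:null}
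Let $q$ be a closed $A$-interpolation projection with atomic part in $N$. If $q$ is an infimum of open $A$-invariant projections, then $q$ is $A$-null.
\end{corollary}
\begin{proof}
An infimum of $A$-invariant projections is $A$-invariant, so Theorem \ref{T:ineq} applies with $C=\kappa^4$.
\end{proof}

This contains Varopoulos' theorem. It also shows that complete interpolation is not needed in \cite[Corollaries 4.7 and 5.1]{BC}, whose proofs exhibit $q$ as such an infimum.

\section{Sharpness}\label{S:sharp}

We start with the simplest instance in which the Varopoulos property fails.

\begin{example}\label{E:basic}
Let $X$ be a compact metric space and let $\mu$ be a non-atomic probability measure with support $X$. Let $A=\rC(X)$ act on $H=L^2(X,\mu)$ by the multiplication operators $M_f$, and put $B=A+\fK(H)$. Then $M=\rC(X)^{**}\oplus B(H)$, and $N$ is the graph of the normal extension of $f\mapsto M_f$. The projection $q=1\oplus0$ is closed and central, and $qA=qB$. Its minimal subprojections $\chi_{\{t\}}\oplus0$ lie in $N$ because $\mu$ has no atoms, and hence so does its atomic part. However, $q\notin N$, so $q$ is not $A$-null. \qed
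\end{example}

\subsection{The optimal constant}
A finite-rank modification of this example shows that $\kappa^2$ cannot be lowered.

\begin{proof}[Proof of Theorem \ref{T:B}(i)]
Let $H=L^2[0,1]$, with constant function $\one$. Let $H'=H\oplus\bC^3$, and let $\zeta_1,\zeta_2,\zeta_3$ be the standard basis of $\bC^3$. For $i=1,2$, define $V_i:H\to H'$ by
\[
V_ig=g+\sqrt{\kappa^2-1}\,\langle g,\one\rangle\zeta_i.
\]
Then $\|V_i\|=\kappa$, $V_i^*V_i\one=\kappa^2\one$ and $V_2^*V_1=1$. Thus $\theta(f)=V_1M_fV_2^*$ is a homomorphism on $\rC[0,1]$. The operator $T=\langle\cdot,\zeta_2\rangle\zeta_1$ satisfies $T^2=T\theta(f)=\theta(f)T=0$. Put $\delta=1/(2\kappa^2)$ and
\begin{align*}
B&=\big(\{M_f\oplus0:f\in\rC[0,1]\}+\fK(H')\big)\oplus\bM_2,\\
A&=\{(\lambda 1+\theta(f)+\mu T)\oplus(\lambda 1+\delta\mu E_{12}):\lambda,\mu\in\bC,\ f\in\rC[0,1]\}.
\end{align*}
Then $A$ is a closed unital subalgebra of the separable algebra $B$. Let $\sigma:B\to\rC[0,1]$ be the quotient map. We have $M=\rC[0,1]^{**}\oplus B(H')\oplus\bM_2$, and $q=1\oplus0\oplus0$ is closed and central. If $(f_n)$ is a bounded sequence converging pointwise to $\chi_{\{t\}}$, then $\theta(f_n)\oplus0\to\chi_{\{t\}}\oplus0\oplus0$ weak-$*$. Hence the atomic part of $q$ lies in $N$.

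Let $f\in\bM_n(\rC[0,1])$ be a contraction, and let $\mu\in\bM_n$. We may regard $\theta(f)+\mu\otimes T$ as a $2\times2$ block operator from $H^n\oplus(\bC\zeta_2)^n$ to $H^n\oplus(\bC\zeta_1)^n$, in which $\mu$ affects only the lower right entry. The first column is $V_1M_f$ and the first row is $M_fV_2^*$, and both have norm at most $\kappa$. By Parrott's theorem \cite{Par}, the remaining entry can be chosen so that the whole matrix has norm at most $\kappa$. For the corresponding $\mu$, we have $\|\delta\mu\|\leq\delta(\kappa+\kappa^2)\leq1$. Thus $q$ is a complete $(A,\kappa)$-interpolation projection, and it is so on both sides because it is central.

The unit vectors $\xi=V_2\one/\kappa$ and $\eta=V_1\one/\kappa$ satisfy $\langle\theta(f)\xi,\eta\rangle=\kappa^2\int_0^1f$. Choose $\psi\in\bM_2^*$ with $\psi(1)=\kappa^2-\langle\xi,\eta\rangle$ and $\delta\psi(E_{12})=-\langle T\xi,\eta\rangle$. For $L>0$ and $b=b_1\oplus b_2\in B$, put
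\[
\phi_L(b)=-\kappa^2\int_0^1\sigma(b)+\langle b_1\xi,\eta+L\zeta_3\rangle+\psi(b_2).
\]
Since $b_1\xi\perp\zeta_3$ when $b\in A$, we see that $\phi_L\in A^\perp$. The projection $u=(1-\langle\cdot,\zeta_3\rangle\zeta_3)\oplus0$ belongs to $B$, commutes with $A$ and dominates $q$. On the summand $B(H')$, the modulus of $\phi_L$ is $(1+L^2)^{-1/2}$ times the vector functional of $\eta+L\zeta_3$. Therefore,
\[
|\phi_L|(q)=\kappa^2,\qquad|\phi_L|(u-q)=\frac1{\sqrt{1+L^2}},\qquad|\phi_L|(1)=\kappa^2+\sqrt{1+L^2}+\|\psi\|.
\]
As $L\to\infty$, inequality \eqref{Eq:main} forces $C\geq\kappa^2$.
\end{proof}

\subsection{The role of separability}
The proof of Lemma \ref{L:cut} relied on Choquet's theorem, which fails for non-metrizable convex sets \cite{BdL}. We exploit this failure repeatedly. In the next lemma, all maps are extended normally to the biduals.

\begin{lemma}\label{L:tower}
For $j\geq0$, there are unital $\rC^*$-algebras $R_j$, closed projections $q_j\in R_j^{**}$ and unital completely positive maps $P:R_{j+1}\to R_j$, with $R_0=\bC$ and $q_0=1$, such that
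\begin{enumerate}[{\rm (i)}]
\item $P(q_{j+1}c)=q_jP(c)$ for $c\in R_{j+1}^{**}$;
\item $P(c^*pc)=0$ for $c\in R_{j+1}^{**}$ and every minimal projection $p\leq q_{j+1}$;
\item $P\big(P(x^*x)-P(x)^*P(x)\big)=0$ for $x\in q_{j+2}R_{j+2}^{**}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we are given a unital $\rC^*$-algebra $R$, a closed projection $q$, and closed central projections $(z_i)_{i\in I}$ in $R^{**}$ with the following property:
\begin{equation}\label{Eq:cover}
\text{every pure state in $F(q)$ takes the value $1$ at some $z_i$.}
\end{equation}
We construct new data $R',q',(z_{i,t})$ of the same kind. The lemma will follow by iterating this construction, starting from $R=\bC$, $q=1$ and the single projection $z_i=1$.

Let $J_i=R\cap(1-z_i)R^{**}$. On $L=L^2([0,1]^I)$, let $h_i$ be multiplication by the $i$-th coordinate, and let $e_i$ be the projection onto the functions not depending on that coordinate. Let $R'\subset R\otimes_{\min}B(L)$ be the $\rC^*$-algebra generated by $R\otimes1$, the elements $1\otimes h_i$ and the sets $J_i\otimes e_i$. Let $P:R'\to R$ be the slice map associated with the vector $\one$. We compute inside $(R\otimes_{\min}B(L))^{**}$, where $R^{**}$ and $B(L)$ commute. Put
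\[
q'=q\prod_{i\in I}\big(1-(1-z_i)(1-e_i)\big),\qquad z_{i,t}=z_i\,\chi_{\{t\}}(h_i)\quad(i\in I,\ t\in[0,1]).
\]
Each $(1-z_i)(1-e_i)$ is an increasing limit of elements of $J_i\otimes(1-e_i)\subset R'$, so $q'$ is a closed projection for $R'$. Both $z_i$ and $z_ih_i$ are central in $(R')^{**}$, because $z_i$ annihilates $J_i\otimes e_i$. Thus $z_{i,t}$ is closed and central.

To check \eqref{Eq:cover}, let $\omega'\in F(q')$ be pure. If $\omega'(z_i)=1$ for some $i$, then $h_i$ is a scalar $t$ in the GNS representation, and $\omega'(z_{i,t})=1$. Otherwise $\omega'(z_i)=0$ for all $i$. Then any state extension of $\omega'$ to $R\otimes_{\min}B(L)$ takes the value $1$ at every $e_i$. If $b\in B(L)$ acts on finitely many coordinates and $e$ is the product of the corresponding $e_i$, then $ebe=\langle b\one,\one\rangle e$. Hence $\omega'=\omega\circ P$, where $\omega=\omega'|_R$. As $P$ is surjective, $\omega$ is pure. It lies in $F(q)$ and vanishes at every $z_i$, which contradicts \eqref{Eq:cover}.

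Given a unital representation $\rho$ of $R$, let $\rho'$ be the restriction of $\rho\otimes\mathrm{id}$ to $R'$, and let $V\xi=\xi\otimes\one$. Then $V^*\rho'(\cdot)V=\rho\circ P$. The definitions show that
\begin{enumerate}[(a)]
\item $\rho'(q')V=V\rho(q)$;
\item $\rho'(z_{i,t})=0$ for all $i,t$, since $h_i$ has no eigenvectors;
\item $\rho'(q')\leq VV^*$, provided that $\rho(z_i)=0$ for all $i$.
\end{enumerate}
Take $\rho$ to be the universal representation of $R_j$. Then (a) gives (i). Statement (ii) follows from (b), since $c^*pc\leq\|c\|^2z_{i,t}$ for some $i,t$. Finally, by (b) we may apply (c) with $\rho'$ in place of $\rho$. This gives $\rho'(P(x^*x))=\rho'(P(x)^*P(x))$ for $x\in q_{j+2}R_{j+2}^{**}$, and compressing by $V$ yields (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(ii)]
Fix $n\geq2$. Put $R=R_0\oplus\cdots\oplus R_n$, and define $P:R\to R$ by $P(c_0,\ldots,c_n)=(Pc_1,\ldots,Pc_n,0)$. Let $B$ be the universal unital $\rC^*$-algebra generated by a unital copy of $R$ and an element $W$ with
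\[
W^*cW=P(c),\qquad c\in R.
\]
Any unital representation $\rho_j$ of $R_j$ induces a representation of $B$. Indeed, successive Stinespring dilations give representations $\rho_i$ of $R_i$ on $H_i$, and isometries $V_i:H_i\to H_{i+1}$ with $V_i^*\rho_{i+1}(\cdot)V_i=\rho_i\circ P$. We let $W$ act on $H_j\oplus\cdots\oplus H_n$ by the $V_i$, and by $0$ on $H_n$. In particular, $R$ does embed in $B$.

Let $u$ be the unit of $R_n$. Then $W^*W=1-u$, so $W$ is a partial isometry with $Wu=0$. Also $W^{n+1}=0$, since $P^{n+1}=0$. Hence $S=1-2W$ is invertible, and we set
\[
A=SRS^{-1},\qquad\text{so that}\qquad N=SR^{**}S^{-1}.
\]
Since $Su=u$, the projection $u$ is $A$-invariant. Let $\sigma:B\to R_n$ be the homomorphism with $\sigma(c)=c_n$ and $\sigma(W)=0$. Its kernel is the ideal generated by $W$. Let $z\leq u$ be the corresponding closed central projection, so that $c\mapsto zc$ is an isomorphism from $R_n^{**}$ onto $zM$. Put $q=zq_n$, which is closed.

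First, we examine the atomic part. Let $p\leq q_n$ be minimal in $R_n^{**}$. For $c\in R$, Lemma \ref{L:tower}(ii) gives $pcW=0$, while $pcW^*=pcuW^*=0$. Thus $p$ annihilates $\ker\sigma$, that is, $p=zp$. Moreover $pW=Wp=0$, so $p=SpS^{-1}\in N$. Hence the atomic part of $q$ lies in $N$.

Next, we check interpolation. Let $x\in q_nR_n^{**}$ be a contraction, and put $\Lambda=\sum_{i=0}^nP^i(x)\in R^{**}$. This is a contraction, and its $j$-th component lies in $q_jR_j^{**}$ by Lemma \ref{L:tower}(i). Since $Wx=0$ and $P(\Lambda)=\Lambda-x$, we have $W\Lambda=WW^*\Lambda W$. So
\[
\Gamma=\Lambda W-W\Lambda=(1-WW^*)\Lambda W
\]
is a contraction. By Lemma \ref{L:tower}(iii),
\[
(\Gamma W)^*\Gamma W=P\big(P(\Lambda^*\Lambda)-P(\Lambda)^*P(\Lambda)\big)=0.
\]
Therefore $S\Lambda=\Lambda S+2\Gamma=(\Lambda+2\Gamma)S$. It follows that $y=S\Lambda S^{-1}\in N$ has norm at most $3$, and $qy=zx$. By Lemma \ref{L:bidual}, $q$ is an $(A,4)$-interpolation projection.

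Finally, let $\rho$ be the representation of $B$ induced from $R_0=\bC$. Let $\xi_0\in H_0$ be a unit vector, put $\xi_j=\rho(W)^j\xi_0$, and let $\omega_j=P^j$ be the vector state of $\xi_j$ on $R_j$. Then $\omega_n(q_n)=1$. We have $\rho(S^{-1})\xi_j=\sum_{i\geq j}2^{i-j}\xi_i$, and $\rho(S)^*\xi_j=\xi_j-2\xi_{j-1}$ for $j\geq1$. For $a=ScS^{-1}\in A$, this gives
\[
\langle\rho(a)\xi_0,\xi_n\rangle=2^n\big(\omega_n(c_n)-\omega_{n-1}(c_{n-1})\big),\qquad\langle\rho(a)\xi_{n-1},\xi_{n-1}\rangle=\omega_{n-1}(c_{n-1}).
\]
Hence the functional
\[
\phi=\omega_n\circ\sigma-\langle\rho(\cdot)\xi_{n-1},\xi_{n-1}\rangle-2^{-n}\langle\rho(\cdot)\xi_0,\xi_n\rangle
\]
annihilates $A$. Note that $\rho(u)$ is the projection onto $H_n$ and that $q\leq u$. Thus $\phi(q)=1$ and $\|\phi((u-q)\,\cdot)\|\leq2^{-n}$, while $\|\phi\|\leq3$. By \eqref{Eq:CS}, we obtain $|\phi|(q)\geq1/3$ and $|\phi|(1)\,|\phi|(u-q)\leq3\cdot2^{-n}$. So \eqref{Eq:main} fails once $n$ is large.
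\end{proof}

\section{The Varopoulos property}\label{S:char}

This section is devoted to Theorem \ref{T:C}, and $B$ is separable throughout. We use two theorems of Glimm about separable algebras $B$ that are not of type I. First, such an algebra has uncountably many inequivalent irreducible representations with a common kernel \cite[Section 6.8]{Ped}. Second, there are a closed projection $e\in M$ and a $\rC^*$-subalgebra $B_0\subset B$ commuting with $e$, such that $eBe=eB_0$ is isomorphic to the CAR algebra \cite[Theorem 6.7.3]{Ped}.

\subsection{Sufficiency of the spectral condition}
We begin by extracting from $q$ a continuous family of peak points.

\begin{lemma}\label{L:family}
Assume that $B$ is of type I. Let $q$ be a closed $A$-interpolation projection with atomic part in $N$, and let $\tau$ be a positive functional with $\tau(q)>0$. Then there are
\begin{itemize}
\item a totally disconnected compact metric space $X$,
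\item a weak-$*$ continuous family $(\omega_x)_{x\in X}$ of pairwise inequivalent pure states, whose supports $p_x$ lie in $N$,
\item a norm-continuous family $(c_x)_{x\in X}$ of contractions in $A$, and
\item a finitely additive family of projections $e_E\leq q$, indexed by the clopen sets $E\subset X$,
\end{itemize}
with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\tau(e_X)>0$.
\item $\|e_Eb\|^2\leq\sup_{x\in E}\omega_x(bb^*)$ for $b\in B$.
\item $p_xc_x=p_x$, and $c_x^n\to p_x$ weak-$*$ in $M$.
\item $\|zc_x\|<1$ for every closed projection $z$ orthogonal to $p_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $M$ is of type I, $q$ is a sum of abelian projections, each of which is the support of a state. Choose a state $\omega$ whose support $e\leq q$ is abelian and satisfies $\tau(e)>0$. The commutant $\pi_\omega(B)'$ is anti-isomorphic to $eMe$, so $\pi_\omega$ is multiplicity free. By \cite[Section 8.6]{Dix}, it is a direct integral of pairwise inequivalent irreducible representations $\pi_x$ over a standard probability space $(\Omega,\mu)$, with diagonal algebra $\pi_\omega(B)'$. Normalize the components $\xi_x$ of the cyclic vector, and let $\omega_x$ be their vector states. The range of $\pi_\omega(e)$ is $\int^\oplus\bC\xi_x\,d\mu$. Thus $eMe\cong L^\infty(\mu)$, in such a way that $ebe$ corresponds to $x\mapsto\omega_x(b)$. For a Borel set $E$, let $e_E$ correspond to $\chi_E$. This gives (ii). Write $q=\chi_{\{0\}}(g)$ with $g\in B$ positive. Since $\omega(g)=0$, we may discard a null set and assume that $\omega_x\in F(q)$ for all $x$. By Lemma \ref{L:peak}, $p_x\in N$.

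Let $G$ be the set of pairs $(\psi,a)$, where $a\in A$ is a contraction and $\psi$ is the only state of $B$ with $\psi(a)=1$. This set is Borel. Indeed, by compactness of the state space, for each $k$ the existence of a state $\psi'$ with $\psi'(a)=1$ at distance at least $1/k$ from $\psi$ is a closed condition. Since $B$ is separable, each $p_x$ is a peak projection: there is a contraction $a\in A$ with $ap_x=p_x$ and $a^n\to p_x$ weak-$*$ (see \cite{BN} and \cite[Lemma 3.6]{Hay}). Then $(\omega_x,a)\in G$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} provides a $\mu$-measurable map $x\mapsto a_x$ with $(\omega_x,a_x)\in G$.

Identify $\Omega$ with a Borel subset of the Cantor set. By Lusin's theorem, there is a compact set $X\subset\Omega$ on which $\omega_x$ and $a_x$ are continuous, and which is large enough for (i) to hold. Put $c_x=(1+a_x)/2$. By von Neumann's inequality, $\|c_x^n(1-c_x)\|\to0$. Hence, in the universal representation, $c_x^n$ converges strongly to the projection onto the fixed vectors of $a_x$, which is $p_x$. This gives (iii). Finally, every state $\psi\neq\omega_x$ satisfies $\psi(c_xc_x^*)\leq(1+\re\psi(a_x))/2<1$. So (iv) follows from the compactness of $F(z)$.
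\end{proof}

Keep this notation, and let $\kappa$ be an interpolation constant for $q$. Choose successively finer clopen partitions $\cP_n$ of $X$, with mesh tending to $0$, and points $x_E\in E$ for $E\in\cP_n$, in such a way that $d_{n,E}=c_{x_E}^n$ satisfies
\begin{equation}\label{Eq:mesh}
\|d_{n,E}-c_x^n\|\leq1/n,\qquad x\in E\in\cP_n.
\end{equation}
Since $p_x(1-d_{n,E})=p_x(c_x^n-d_{n,E})$, Lemma \ref{L:family}(ii) gives
\begin{equation}\label{Eq:eE}
\|e_E(1-d_{n,E})\|\leq1/n,\qquad E\in\cP_n.
\end{equation}

\begin{lemma}\label{L:Y}
There is a linear map $Y:\rC(X)\to N$ with $\|Y\|\leq\kappa^2$ such that, for every clopen set $E \subset X$,
\begin{enumerate}[{\rm (i)}]
\item $qY(\chi_E)=e_E$, and
\item $zY(\chi_E)=0$ for every closed central projection $z$ orthogonal to $p_x$ for all $x\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, Lemma \ref{L:signs} gives elements $\alpha_{n,G}\in N$, indexed by $G\in\cP_n$, with $q\alpha_{n,G}=e_G$ and with row and column norms at most $\kappa$. Put
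\[
Y_n(f)=\sum_{G\in\cP_n}f(x_G)\,\alpha_{n,G}\,d_{n,G}\,\alpha_{n,G}.
\]
Then $\|Y_n\|\leq\kappa^2$. Let $Y$ be a point weak-$*$ cluster point of $(Y_n)$. For large $n$, the set $E$ is a union of cells of $\cP_n$. As in the proof of Theorem \ref{T:ineq}, inequality \eqref{Eq:eE} then gives $\|qY_n(\chi_E)-e_E\|\leq\kappa/n$, which proves (i). For $z$ as in (ii), the number $s=\max_{x\in E}\|zc_x\|$ is less than $1$, and $\|zY_n(\chi_E)\|\leq\kappa^2s^n$ for large $n$.
\end{proof}

The map $Y$ localizes only up to closures of points in the spectrum of $B$. The next lemma will allow us to localize completely when those closures are countable. We note first that if $Y$ is a bounded map from a commutative $\rC^*$-algebra into $B(H)$ and $f_1,\ldots,f_k$ are orthogonal projections, then averaging over signs gives
\begin{equation}\label{Eq:rad}
\sum_i\|Y(f_i)\zeta\|^2\leq\max_{s\in\{-1,1\}^k}\Big\|Y\Big(\sum_is_if_i\Big)\zeta\Big\|^2,\qquad\zeta\in H.
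\end{equation}
The same holds with adjoints.

\begin{lemma}\label{L:countable}
Let $Z$ be a countable set, and let $Y:\ell^\infty(Z)\to B(H)$ be weak-$*$ continuous and linear. Put $Y_x=Y(\chi_{\{x\}})$. Let $\mathcal Q_n$ be finite partitions of $Z$ which eventually separate any two points. Let $\Phi_n:Z\to B(H)$ be contraction-valued and constant on the cells of $\mathcal Q_n$, and suppose that $\Phi_n(x)\to\Phi(x)$ for each $x$. Then
\[
\sum_{E\in\mathcal Q_n}Y(\chi_E)\Phi_n(E)Y(\chi_E)\longrightarrow\sum_{x\in Z}Y_x\Phi(x)Y_x.
\]
Here all limits are taken in the weak operator topology.
\end{lemma}
\begin{proof}
Fix unit vectors $\zeta,\zeta'$ and $\eps>0$. The maps $f\mapsto Y(f)\zeta$ and $f\mapsto Y(\bar f)^*\zeta'$ are adjoints of operators from a Hilbert space into $\ell^1(Z)$, and such operators are compact by Schur's theorem. So there is a finite set $S\subset Z$ such that both maps have norm at most $\eps$ on $\ell^\infty(Z\setminus S)$. Consider the $(\zeta,\zeta')$ matrix coefficient of the left-hand side. By \eqref{Eq:rad} and the Schwarz inequality, replacing each $\chi_E$ by $\chi_{E\cap S}$ changes it by at most $2\|Y\|\eps$. The modified coefficient converges to $\sum_{x\in S}\langle Y_x\Phi(x)Y_x\zeta,\zeta'\rangle$. By \eqref{Eq:rad} again, the remaining terms of the series have absolute sum at most $\eps^2$.
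\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}, {\rm (ii)}$\Rightarrow${\rm (i)}]
By the first theorem of Glimm quoted above, $B$ is of type I. Let $q$ be a closed $A$-interpolation projection with atomic part in $N$. Suppose that $\phi\in A^\perp$ is such that $\tau=|\phi|$ satisfies $\tau(q)>0$. Apply Lemmas \ref{L:family} and \ref{L:Y}, and put $e=e_X$.

Let $\pi$ be the GNS representation of $\tau$, with cyclic vector $\eta$. By the polar decomposition, $\phi=\langle\pi(\cdot)\xi,\eta\rangle$ for some vector $\xi$ which is also cyclic. Write $\pi=\int^\oplus\pi_t\,d\nu(t)$ with each $\pi_t$ irreducible on a space $H_t$ \cite[Theorem 8.5.2]{Dix}. For $m\in M$, the operator $\pi(m)$ is decomposable, and we denote its fibres by $m(t)$. We have $m(t)=\pi_t(m)$ almost everywhere when $m\in B$, and also when $m=q$, since $q$ is the limit of a decreasing sequence from $B$.

There are only countably many clopen sets in $X$. After discarding a null set, we thus obtain linear maps $Y_t:\rC(X)\to B(H_t)$ of norm at most $\kappa^2$ with $Y_t(\chi_E)=Y(\chi_E)(t)$. We may also arrange that $E\mapsto e_E(t)$ is an additive family of projections, that $\pi_t(q)Y_t(\chi_E)=e_E(t)$, and that \eqref{Eq:eE} holds in every fibre. Put
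\[
X_t=\{x\in X:\omega_x\text{ annihilates }\ker\pi_t\}.
\]
This set is closed. It is also countable, because it parametrizes inequivalent pure states of the primitive quotient $\pi_t(B)$.

We claim that, for almost every $t$, we have $Y_t(\chi_E)=0$ for all clopen $E$ disjoint from $X_t$. Let $\mathcal D$ consist of the elements $(b-1)_+$, where $b$ runs through a countable dense set of positive elements of $B$. Suppose that $d\in\mathcal D$ satisfies $\omega_x(d)>0$ for all $x\in E$. Then Lemma \ref{L:Y}(ii) applies to the complement $z$ of the support of the ideal generated by $d$. The range of $\pi(z)$ contains the part of the direct integral over $\{t:\pi_t(d)=0\}$, so $Y_t(\chi_E)=0$ for almost all $t$ in this set. Discard the exceptional sets for the countably many such pairs $(E,d)$. If now $E\cap X_t=\varnothing$, then by compactness there is a positive $b_0\in\ker\pi_t$ with $\omega_x(b_0)>2$ on $E$. Choose $b$ in our dense set with $\|b-b_0\|<1$. Then $d=(b-1)_+$ satisfies $\pi_t(d)=0$ and $\omega_x(d)>0$ on $E$. The claim follows.

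Consequently, $Y_t$ factors through $\rC(X_t)$, and extends to a weak-$*$ continuous map on $\rC(X_t)^{**}=\ell^\infty(X_t)$. For $x\in X_t$, put $Y_{t,x}=Y_t(\chi_{\{x\}})$ and $e_{t,x}=\pi_t(q)Y_{t,x}$. Since $\pi_t(q)Y_t(\cdot)$ is a normal $*$-homomorphism, the $e_{t,x}$ are orthogonal projections with sum $e(t)$. If $E_n\in\cP_n$ is the cell containing $x$, then $\pi_t(d_{n,E_n})\to\pi_t(p_x)$ in the weak operator topology, by \eqref{Eq:mesh} and Lemma \ref{L:family}(iii). Hence \eqref{Eq:eE} implies that $e_{t,x}\leq\pi_t(p_x)$. Now $\pi_t(p_x)$ has rank at most one, and it is non-zero for at most one $x$, since the $\omega_x$ are inequivalent. Therefore,
\begin{equation}\label{Eq:fibre}
e(t)\in\pi_t(N)\qquad\text{and}\qquad\pi_t(p_x)Y_{t,x}=\pi_t(p_x)e_{t,x}=e_{t,x}.
\end{equation}
Indeed, $e(t)$ is either $0$ or one of the $\pi_t(p_x)$, and $p_x\leq q$ because $\omega_x\in F(q)$.

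Consider the elements
\[
y_n=\sum_{E\in\cP_n}Y(\chi_E)\,d_{n,E}\,Y(\chi_E)\in N.
\]
They have norm at most $\kappa^4$ by \eqref{Eq:rad}. Let $y\in N$ be a weak-$*$ cluster point. By Lemma \ref{L:countable}, dominated convergence and \eqref{Eq:fibre},
\[
y(t)=\sum_{x\in X_t}Y_{t,x}\pi_t(p_x)Y_{t,x}=\sum_{x\in X_t}Y_{t,x}e_{t,x}
\]
almost everywhere. In particular, $y(t)e(t)=y(t)$ and $e(t)y(t)=e(t)$.

Let $a\in A$ and $b\in B$, and choose $b'\in A$ with $qb'=qb$. Since $\pi(y)=\pi(ye)$ and $e\leq q$, we find
\[
\langle\pi(ay)\pi(b)\xi,\eta\rangle=\phi(ayb')=0.
\]
As $\xi$ is cyclic, $\pi(y)^*\pi(a)^*\eta=0$. Because $A$ is separable, it follows that for almost every $t$ we have $y(t)^*\pi_t(a)^*\eta(t)=0$ for all $a\in A$, and hence for all $a\in N$. By \eqref{Eq:fibre}, we may take $\pi_t(a)=e(t)$, and this gives $e(t)\eta(t)=0$. Thus $\tau(e)=0$, contrary to Lemma \ref{L:family}(i).
\end{proof}

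\subsection{Necessity of the spectral condition}
We will locate Example \ref{E:basic} inside $B$ by means of the following device. Call $D$ a \emph{compression} of $B$ if $D\cong eBe=eB_0$, where $e\in M$ is a non-zero closed projection and $B_0\subset B$ is a $\rC^*$-subalgebra commuting with $e$. Every non-zero quotient is a compression.

\begin{lemma}\label{L:transfer}
The Varopoulos property passes from $B$ to its compressions.
\end{lemma}
\begin{proof}
Let $D=eBe=eB_0$. If $\psi\in D^*$, then $b\mapsto\psi(ebe)$ annihilates $J_e$ and $J_e^*$, so $\psi$ extends normally to $eMe$. Since $D$ is weak-$*$ dense in $eMe$, we may identify $D^{**}$ with $eMe$, and the state space of $D$ with the closed face $F(e)$.

Let $A_0\subset D$ be a closed unital subalgebra, with weak-$*$ closure $N_0\subset eMe$. Let $q\in D^{**}$ be a closed $A_0$-interpolation projection with atomic part in $N_0$. Then $F(q)$ is closed in $F(e)$, so $q$ is closed in $M$. Put
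\[
A=\{b\in B:be\in A_0\}.
\]
This is a closed unital subalgebra of $B$ containing $J_e^*$, and $Ae=A_0$ because $D=B_0e$. Hence $N=M(1-e)+N_0$. In particular, $N$ contains the atomic part of $q$, and
\[
qN=qM(1-e)+qMe=qM.
\]
By Lemma \ref{L:bidual} and the Varopoulos property of $B$, we get $qM\subset N$. Therefore $qD^{**}=qMe\subset Ne=N_0$, so $q$ is $A_0$-null.
\end{proof}

A \emph{model algebra} will mean an algebra $\rC^*(1,\Delta)+\fK(H)$, where $H$ is separable and $\Delta$ is a self-adjoint operator whose essential spectrum is a Cantor set $X$. By the Weyl--von Neumann theorem, self-adjoint operators with the same essential spectrum are unitarily equivalent modulo compact operators \cite[Section II.4]{Dav}. A model algebra is thus isomorphic to the algebra of Example \ref{E:basic}, and so it lacks the Varopoulos property.

\begin{lemma}\label{L:CAR}
The CAR algebra has a model algebra as a compression.
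\end{lemma}
\begin{proof}
For $k\geq1$, let $\Sigma_k$ be a set of cardinality $2^{k+1}$ containing $\{0,1\}^k$ and a further letter $*$. Realize the CAR algebra as $B=\bigotimes_kB(\ell^2(\Sigma_k))$. Its diagonal is $\rC(\Sigma)$, where $\Sigma=\prod_k\Sigma_k$, and it has matrix units $v_{s,t}$ indexed by $s,t\in\Sigma_1\times\cdots\times\Sigma_n$.

Let $Z\subset\Sigma$ consist of the sequences with $s_k\in\{0,1\}^k\cup\{*\}$ for all $k$, such that $s_k$ is an initial segment of $s_{k+1}$ whenever $s_{k+1}\neq*$. This is a closed set. It is the disjoint union of the Cantor set $X$ of sequences not containing $*$, and the countable dense set $O$ of isolated points ending in $\bar*=(*,*,\ldots)$. Let $e=\chi_Z$, a closed projection in $M$.

We have $ev_{s,t}e=v_{s,t}\chi_G$, where $G=\{tw:sw\in Z,\ tw\in Z\}$. In a point of $Z$, any letter other than $*$ determines all earlier letters. So for $s\neq t$, the set $G$ is either empty or equal to $\{t\bar*\}$. In the latter case, $ev_{s,t}e=ev_{s*,t*}=v_{s*,t*}e$. Thus $eBe=eB_0$, where $B_0$ is generated by $\rC(\Sigma)$ and those $v_{s*,t*}$ with $s\bar*,t\bar*\in O$.

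The elements $ev_{s*,t*}$ depend only on the points $s\bar*$ and $t\bar*$, and they form a system of matrix units indexed by $O$. They span an ideal of $eB_0$ isomorphic to $\fK(\ell^2(O))$, on which $e\rC(\Sigma)=\rC(Z)$ acts by multiplication. The resulting representation of $eB_0$ on $\ell^2(O)$ is faithful, since a function in $\rC(Z)$ that acts compactly must vanish on $X$, and so lies in the ideal. Taking $\Delta$ to be an injective real function in $\rC(Z)$, we see that $eB_0$ is a model algebra.
\end{proof}

\begin{lemma}\label{L:typeI}
Let $\fK(H)\subset B\subset B(H)$ be a separable unital $\rC^*$-algebra of type I with uncountable spectrum. Then $B$ has a model algebra as a compression.
\end{lemma}
\begin{proof}
Write $\fK=\fK(H)$, so that $M=B(H)\oplus(B/\fK)^{**}$. Every non-zero quotient of $B$ contains a non-zero commutative hereditary subalgebra \cite[Section 6.1]{Ped}. Hence $B/\fK$ has a composition series, countable by separability, in which each successive quotient is generated as an ideal by such a subalgebra. Since the spectrum is uncountable, some quotient $B'$ of $B/\fK$ has a hereditary subalgebra $\rC_0(\Omega)$ with $\Omega$ uncountable. Choose a Cantor set $X\subset\Omega$. Then $q=\chi_X\in (B')^{**}\subset(B/\fK)^{**}$ is closed in $M$, and $qBq=\rC(X)$. Identify $X$ with a subset of $\bR$. Let $h\in B$ be a self-adjoint lift of an element of $\rC_0(\Omega)$ that extends the identity function on $X$. Write $q=\chi_{\{0\}}(g)$ with $g\in B$ positive. As $q$ has no component in $B(H)$, the operator $g$ is injective on $H$.

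For $x\in X$, the state $b\mapsto(qbq)(x)$ annihilates $\fK$ and $g^2+(h-x)^2$. So $0$ is in the essential spectrum of the latter operator. Given a dense sequence $(x_n)$ in $X$, we may therefore choose orthonormal vectors $\xi_n$ with $\|g\xi_n\|\leq2^{-n}$ and $\|(h-x_n)\xi_n\|\leq2^{-n}$. Let $Q$ be the projection onto their closed span, and let $\Delta=\sum_nx_n\langle\cdot,\xi_n\rangle\xi_n$. Then $gQ$ and $hQ-\Delta$ are compact. Thus
\[
g'=(1-Q)g(1-Q)\qquad\text{and}\qquad h'=\Delta+(1-Q)h(1-Q)
\]
are compact perturbations of $g$ and $h$, and in particular they lie in $B$. The closed projection $e=\chi_{\{0\}}(g')=Q\oplus q$ commutes with $B_0=\rC^*(1,h')+Q\fK Q$.

Given $b\in B$, choose $f\in\rC(\bR)$ such that $d=b-f(h')$ satisfies $qdq=0$. If $(\zeta_n)$ is a weakly null sequence of unit vectors in $QH$, then $g\zeta_n\to0$. So every cluster point of the corresponding vector states lies in $F(q)$, and $\langle d\zeta_n,\zeta_n\rangle\to0$. It follows that $QdQ$ is compact, and $ebe=e(f(h')+QdQ)$. Hence $eBe=eB_0$.

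Finally, restriction to $QH$ maps $eB_0$ onto the model algebra $\rC^*(1,\Delta)+\fK(QH)$. This map is injective, because $f(\Delta)$ is compact only when $f$ vanishes on $X$, in which case $qf(h')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}, {\rm (i)}$\Rightarrow${\rm (ii)}]
Assume that $B$ has the Varopoulos property. If $B$ were not of type I, then the CAR algebra would be a compression of $B$, by the second theorem of Glimm quoted above. This is impossible by Lemmas \ref{L:transfer} and \ref{L:CAR}. Thus $B$ is of type I, and each primitive quotient $\pi(B)$ contains the compact operators. By Lemma \ref{L:transfer}, $\pi(B)$ has the Varopoulos property, and so do its compressions. Lemma \ref{L:typeI} then shows that its spectrum is countable.
\end{proof}

\end{document}
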